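# Exact relaxation laws for ring-core fibers with engineered roughness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roughness with a power-law spectrum $q^{-s}$ has been predicted to make the survival probability of a fiber mode decay as $z^{-1/(1+s)}$. We determine the many-mode asymptotics exactly for a paraxial ring-core fiber, for every $-1<s<1$ and any strength of the roughness. A low-order mode obeys a different and slower law, $z^{-1/(3+s)}$, whose amplitude we compute. The Levy law holds after averaging over the launched mode. We prove it, find its prefactor, and show that its index cannot fall below one if both senses of circulation are guided.

**Introduction.–** Random imperfections transfer power between the modes of a multi-mode fiber (MMF), and so limit the distance over which a mode can serve as a separate channel [1]. Li, Cohen and Kottos found that disorder with a finite correlation length can turn the decay of a launched mode from an exponential into a power law [2]. They then proposed to choose the power by shaping the cross-section [3]. For a roughness spectrum $q^{-s}$ they predicted a Levy flight of index $1+s$ in mode space. Their argument extends first-order perturbation theory for a random matrix with equally spaced propagation constants, and obtains the prefactor from a fitted lineshape. Simulations of a ring-core fiber, averaged over the launched mode, supported it.

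The propagation constants of a ring-core fiber are, however, quadratic in the mode index [4]. A spreading excitation meets ever wider gaps, and this can change the exponent. The closest rigorous result that we know is due to Erdoğan, Killip and Schlag [5]. For a particle on a circle, driven by a weak trigonometric polynomial with a Markovian amplitude, they proved that the momentum grows as the fourth root of time. Their theorem does not cover rough or strong perturbations. Recent theorems on power-law band matrices [6] concern a single static matrix.

**Outline.–** We keep the segmented fiber and the roughness of Ref. [3], use the quadratic dispersion, and make no further approximation. We first state two relaxation laws. We then show that the mean modal powers follow a Markov chain, and find its kernel without assuming weak disorder. The chain has a continuum limit, from which both laws follow.

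**Modeling.–** A thin ring of radius $r_0$ with one radial state has modes $e^{i\nu\theta}$ with $\beta_\nu=\beta_0-\Delta\nu^2$, where $\Delta=1/(2\beta_0r_0^2)$ [4]. Ref. [3] retains one handedness. We treat both this case ($\chi=0$, modes $0\le\nu<N$) and the full ring ($\chi=1$, modes $|\nu|<N$). The modes with $|\nu|=n$ form a group of dimension $d_n$. We give it the weight $w_n=d_n/(1+\chi)$, which is one for $n\ge1$.

The fiber consists of $t=z/z_c$ independent segments. With $H_0=\mathrm{diag}(\beta_\nu)$, each acts by

$$U=e^{-i(H_0+\varepsilon B)z_c},\qquad B_{\nu\nu'}=b_{\nu-\nu'},\qquad b_q=b_{-q}^*=q^{-s/2}e^{i\varphi_q}\quad(q\ge1). \tag{1}$$

Here $b_0=0$, and the phases $\varphi_q$ are independent and uniform. We fix $-1<s<1$, any $g=\varepsilon/\Delta>0$, and any $T=\Delta z_c\notin2\pi\mathbb Z$. The last condition excludes only whole multiples of the revival length $2\pi/\Delta$. Set

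$$\mu=3+s,\qquad \alpha=\max(1+s,\chi),\qquad \sigma=2g^2(1-|\Xi|^2). \tag{2}$$

The number $\Xi$ is given after Eq. (15). It vanishes for irrational $T/2\pi$, and $|\Xi|^2\le1/2$ in all cases. We also need the kernel

$$J(x,y)=\frac{|x-y|^{-s}+\chi(x+y)^{-s}}{(x^2-y^2)^2}\ \asymp\ \frac{(x+y)^{\alpha-\mu}}{|x-y|^{1+\alpha}} . \tag{3}$$

We write $\asymp$ for equality up to bounded factors, and $\simeq$ when the ratio tends to one. The positive constants $c,C$ may depend on the fixed parameters, but never on $N$ or $t$.

The survival probability $\mathcal P_{n_0}$ is the disorder-averaged power in group $n_0$ at distance $z$, when one mode of that group is launched.

*First law.* For fixed $n_0$, as $t\to\infty$ with $t/N^\mu\to0$,

$$\mathcal P_{n_0}\ \simeq\ \frac{w_{n_0}}{\Gamma(1+1/\mu)}\left(\mu^2\mathcal D\,\sigma\,\frac z{z_c}\right)^{-1/(3+s)} . \tag{4}$$

With $\gamma=(\mu-1)/2$, the number $\mathcal D$ is given by

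$$\ln\mathcal D=\int_{-\infty}^{\infty}\frac{\sin(\pi/\mu)\,d\omega}{\cosh(2\pi\omega/\mu)+\cos(\pi/\mu)}\,\ln\frac{\Phi(\omega)}{\gamma^2+\omega^2},\qquad \Phi(\omega)=\frac12\int_0^\infty J(1,r)\,|1-r^{\gamma+i\omega}|^2dr . \tag{5}$$

*Second law.* Let $\mathcal P_{\rm av}=N^{-1}\sum_n\mathcal P_n$. As $N\to\infty$ with $\sigma t/N^\mu\to\tau>0$, the product $N\mathcal P_{\rm av}$ converges to a function $Z(\tau)$ that depends only on $s$ and $\chi$. It has the ergodic limit $Z(\infty)=1$, while

$$Z(\tau)\simeq\frac{\Gamma(1/\alpha)}{\pi\mu}\,(c_0A_\alpha\tau)^{-1/\alpha}\quad(\tau\to0),\qquad A_\alpha=\frac{\pi}{\Gamma(1+\alpha)\sin(\pi\alpha/2)} . \tag{6}$$

Here $c_0=\lim_{r\to1}|1-r|^{1+\alpha}J(1,r)$. It equals $1/4$ if $\chi=0$ or $s>0$. For $\chi=1$ it equals $1/2$ at $s=0$, and $2^{-2-s}$ for $s<0$.

When $\alpha=1+s$, Eq. (6) gives $\mathcal P_{\rm av}\propto[\varepsilon^2t/(N\Delta)^2]^{-1/\alpha}$. Since $N\Delta$ is the mean spacing, this is the law of Ref. [3], now with an exact prefactor.

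**Markov property.–** An overbar denotes the disorder average. Rotating a segment by an angle $\phi$ replaces $\varphi_q$ by $\varphi_q+q\phi$, which preserves the ensemble. Hence $\overline{U|\nu\rangle\langle\nu|U^\dagger}$ commutes with all rotations, and is diagonal. Since the segments are independent, the mean powers evolve exactly by the matrix $\overline{|U_{\nu\nu'}|^2}$.

Transposition amounts to $\varphi_q\to-\varphi_q$, and for $\chi=1$ so does the reflection $\nu\to-\nu$. The matrix is therefore symmetric, and it induces a chain on the groups. Let $U_{mn}$ be the block between groups $m$ and $n$, and let $\|\cdot\|$ be the Frobenius norm. Then

$$W(m|n)=\frac{K_{mn}}{w_n},\qquad K_{mn}=K_{nm}=\frac{\overline{\|U_{mn}\|^2}}{1+\chi},\qquad \mathcal P_n=W^t(n|n). \tag{7}$$

The operator $(Wf)_n=\sum_mW(m|n)f_m$ is self-adjoint for $\langle f,f'\rangle=\sum w_nf_nf'_n$, and

$$\langle f,(1\mp W)f\rangle=\tfrac12\sum_{m,n}K_{mn}(f_m\mp f_n)^2 . \tag{8}$$

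We call the expression with the upper sign $\mathcal E(f)$.

**Spreading kernel.–** Up to a phase, $U=e^{iT(\hat\nu^2+V)}$ with $V=-gB$. Growing gaps make high modes perturbative at any fixed $g$, as is familiar for Hill operators with singular potentials [7]. We need a version of this fact for each block of $U$.

Put $v_{mn}=(1+m+n)^{-s/2}$ if $\chi=1$ and $s<0$, and $v_{mn}=(1+|m-n|)^{-s/2}$ otherwise. Then $\|V_{mn}\|\le Cv_{mn}$. For $m\ne n$ this norm is nonrandom, and $\|V_{mn}\|^2\asymp v_{mn}^2\asymp(m^2-n^2)^2J(m,n)$. With $a=\max(0,-s)<1$ we have $v_{kn}^2\le(1+k+n)^a$ and

$$v_{mk}v_{kn}\le Cv_{mn}(1+k+n)^a . \tag{9}$$

For $s\ge0$ this holds because one of $|m-k|$, $|k-n|$ is at least $|m-n|/2$. For $s<0$ it follows from $v_{mk}\le v_{mn}v_{kn}$. Our small parameter is

$$\eta_n=\sum_{k\ge0,\,k\ne n}\frac{(1+k+n)^a}{|k^2-n^2|}=O(n^{a-1}\ln n)\qquad(n\to\infty). \tag{10}$$

Since $U$ commutes with $\hat\nu^2+V$,

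$$(m^2-n^2)U_{mn}=U_{mm}V_{mn}-V_{mn}U_{nn}+\sum_{k\ne m}U_{mk}V_{kn}-\sum_{k\ne n}V_{mk}U_{kn}. \tag{11}$$

Let $Y$ be the maximum over $m\ne n$ of $|m^2-n^2|\,\|U_{mn}\|/v_{mn}$. By Eq. (9), the last sum has norm at most $CY\eta_nv_{mn}$. This is below $Yv_{mn}/4$ for all $n$ beyond some $n_1$.

For the finitely many smaller $n$, choose $k_1$ so that the terms with $k>k_1$ obey the same bound. The terms with $k\le k_1$ add at most $Cv_{mn}$, because $\|U_{kn}\|\le\sqrt2$ and $v_{mk}\le Cv_{mn}$. The other sum in Eq. (11) is treated in the same way. Thus $Y\le C+Y/2$, so $Y$ is bounded uniformly in $N$ and $T$. In particular,

$$K_{mn}\le CJ(m,n)\qquad(m\ne n). \tag{12}$$

The diagonal blocks now obey $-i\partial_TU_{nn}=(n^2+V_{nn})U_{nn}+O(\eta_n)$. Integration gives $U_{nn}=u_n+O(\eta_n)$, where $u_n=e^{iT(n^2+V_{nn})}$. Eq. (11) becomes

$$(m^2-n^2)U_{mn}=u_mV_{mn}-\sum_kV_{mk}U_{kn}+O(\eta_mv_{mn}), \tag{13}$$

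and the sum here equals $V_{mn}u_n+O(\eta_nv_{mn})$.

For $\chi=0$ the block $V_{nn}$ vanishes. For $\chi=1$ it is off-diagonal and contains only $b_{\pm2n}$. For $n\ge1$ the mean of $u_n$ is therefore the scalar

$$\xi_n=c_ne^{iTn^2},\qquad c_n=\cos[\chi\,\varepsilon z_c(2n)^{-s/2}]. \tag{14}$$

Take $m>n\ge1$. The cross term in $\|u_mV_{mn}-V_{mn}u_n\|^2$ is $-2\,\mathrm{Re\,Tr}(V_{mn}^\dagger u_m^\dagger V_{mn}u_n)$. We average it over three distinct phases in turn. The phase $\varphi_{2m}$ turns $u_m^\dagger$ into $\xi_m^*$. The phase $\varphi_{m+n}$ turns $V_{mn}^\dagger V_{mn}$ into the scalar $\|V_{mn}\|^2/d_n$. The phase $\varphi_{2n}$ turns $u_n$ into $\xi_n$. Hence

$$K_{mn}=2g^2J(m,n)\,[\,1-\mathrm{Re}\,\xi_m^*\xi_n+O(\eta_m+\eta_n)\,]. \tag{15}$$

We define $\Xi=\lim_{L\to\infty}L^{-1}\sum_{n=1}^L\xi_n$. The average of $e^{iTn^2}$ over a long block of integers tends to a limit $G$, uniformly in the position of the block. For irrational $T/2\pi$, Weyl's estimate gives $G=0$ [8]. If $T/2\pi$ has reduced denominator $j$, then $G$ is a normalized Gauss sum. In that case $|G|^2=1/j$, $0$ or $2/j$, for $j$ odd, $j\equiv2$ or $j\equiv0\pmod4$ respectively.

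Since $c_{n+1}-c_n\to0$, the number $\Xi$ is $G$ times the mean of $c_n$. So $\Xi=G$ if $\chi=0$ or $s>0$. For $\chi=1$ we get $\Xi=G\cos\varepsilon z_c$ at $s=0$, and $\Xi=0$ for $s<0$.

**Connectivity of the mode space.–** The bracket in Eq. (15) can be arbitrarily small, and the formula gives no lower bound for low modes. We show that neither fact creates a bottleneck. For large $N$,

$$\mathcal E(f)\asymp\mathcal E_0(f):=\tfrac12\sum_{m\ne n}J(m,n)(f_m-f_n)^2,\qquad 1+W\ge c . \tag{16}$$

The upper bound is Eq. (12). For the lower bound we replace weak bonds by short paths, following the comparison method of Ref. [9].

On the closed unit disk put $D(\zeta,\zeta')=(1-\mathrm{Re}\,\zeta^*\zeta')^{1/2}$. It obeys the triangle inequality, because $\sqrt2D$ is the rms distance between independent unimodular variables with means $\zeta,\zeta'$. For large $n$ we have $c_nc_{n+1}\ge-1/2$, and so

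$$D(\xi_n,\xi_{n+1})^2\ge\min\{\tfrac12,\ 1-\cos(2n+1)T\}.$$

Two successive angles $(2n+1)T$ cannot both approach $2\pi\mathbb Z$. Indeed, they differ by $2T$, and if $T$ is an odd multiple of $\pi$ both equal $\pi$ modulo $2\pi$. By the triangle inequality there is $\delta>0$ with the following property:

(∗) For any $\zeta$, any three consecutive large indices include a $k$ with $D(\xi_k,\zeta)\ge2\delta$.

*High modes.* Let $m>n\ge n_2$, with $n_2$ large. If $D(\xi_m,\xi_n)\ge\delta$, Eq. (15) gives $K_{mn}\ge cJ(m,n)$, and we call the bond strong. Otherwise, use (∗) to choose $k\in\{n-3,n-2,n-1\}$ with $D(\xi_k,\xi_n)\ge2\delta$. Then $(m,k)$ and $(k,n)$ are both strong, and

$$(f_m-f_n)^2\le2(f_m-f_k)^2+2(f_k-f_n)^2 .$$

A bond occurs as $(m,k)$ at most three times, and $J(m,n)\le CJ(m,k)$. By Eq. (3), the total weight placed on $(k,n)$ is at most $2\sum_{m\ne n}J(m,n)\le Cn^{\alpha-\mu}\le C'J(k,n)$. So the part of $\mathcal E_0$ with both indices at least $n_2$ is at most $C\mathcal E$.

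*Low modes.* Fix $n<n_2$ and let $\zeta=\overline{\mathrm{Tr}\,U_{nn}}/d_n$. For large $j$, choose $m=m_j\in\{4^j,4^j+1,4^j+2\}$ with $D(\xi_m,\zeta)\ge2\delta$. Eq. (13) gives

$$\frac{m^2-n^2}{\|V_{mn}\|^2}\,\overline{\mathrm{Tr}\,(u_mV_{mn})^\dagger U_{mn}}=1-\sum_k\overline{\mathrm{Tr}\,X_{jk}U_{kn}}+O(\eta_m),\qquad X_{jk}=\frac{V_{mn}^\dagger u_m^\dagger V_{mk}}{\|V_{mn}\|^2}. \tag{17}$$

By Eqs. (9) and (10), the terms beyond some fixed $k_2>n$ contribute at most $\delta^2$. So does the $O(\eta_m)$ term when $j$ is large.

For $k\le k_2$ the matrices $X_{jk}$ are bounded, with mean $\delta_{kn}\xi_m^*/d_n$. They involve only the phases with $m_j-k_2\le q\le2m_j$, so they are independent for different large $j$. By Bessel's inequality, their covariances with the bounded entries of $U_{kn}$ are square-summable in $j$, uniformly in $N$. Hence, for some $j$ in a range independent of $N$, the covariances contribute at most $\delta^2$.

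For that $j$, the real part of Eq. (17) is at least $D(\xi_m,\zeta)^2-3\delta^2\ge\delta^2$. By the Cauchy–Schwarz inequality, each low group $n$ thus has a partner $n'\in[n_2,C]$ with $K_{n'n}\ge c$.

We now route every bond that ends at a low group $n$ through $n'$. This costs a bounded factor, since $J(m,n)\le CJ(m,n')$ for $m\ne n,n'$, and $\sum_{m\ne n}J(m,n)\le C$. Thus $\mathcal E_0\le C\mathcal E$.

Finally, Eq. (12) gives $K_{nn}\ge1/2$ for $n\ge n_2$. For low $n$ we use $f_n^2\le2(f_n+f_{n'})^2+2f_{n'}^2$. The lower sign in Eq. (8) then yields $1+W\ge c$, which completes the proof of Eq. (16).

**Continuum limit.–** We need two inequalities. Let $I$ consist of $\ell$ consecutive groups below $X$. Let $f_I$ be the weighted mean of $f$ on $I$, and let $\mathcal E_0^I$ contain only the bonds inside $I$. Writing the variance as a sum over pairs, and using Eq. (3), we get the Poincaré inequality

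$$\sum_{n\in I}w_n(f_n-f_I)^2\le C\ell^\alpha X^{\mu-\alpha}\,\mathcal E_0^I(f). \tag{18}$$

Next take $I_0=\{0\}$ and $I_j=[2^{j-1},2^j)$, merging an incomplete last block with its predecessor. Let $e_j$ be the part of $\mathcal E_0$ inside $I_{j-1}\cup I_j$, so that $\sum e_j\le2\mathcal E_0$. Applied to this union, Eq. (18) gives

$$\sum_{n\in I_j}(f_n-f_{I_j})^2\le C2^{j\mu}e_j,\qquad |f_{I_j}-f_{I_{j-1}}|\le C2^{j\gamma}\sqrt{e_j}.$$

Therefore $2^{-j\gamma}|f_{I_j}-f_0|\le C\sum_{i\le j}2^{-(j-i)\gamma}\sqrt{e_i}$. Since $\gamma>0$, Young's inequality gives $\sum_{n\ge1}n^{-\mu}(f_n-f_0)^2\le C\mathcal E_0$. This also bounds $(f_{n_0}-f_0)^2$, so we have the Hardy inequality

$$\sum_{n\ge1}n^{-\mu}(f_n-f_{n_0})^2\le C\mathcal E(f). \tag{19}$$

Now represent $f$ by a step function $F$ on consecutive cells of length $w_n/L$, starting at the origin. Then $\langle f,f\rangle=L\|F\|_2^2$. Let $L\to\infty$, so that the cells fill $(0,R)$ with $R=1$ or $R=\infty$. Define

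$$\mathcal Q_L(F)=\frac{L^{\mu-1}}{\sigma}\mathcal E(f),\qquad \mathcal Q(F)=\frac12\int_0^R\!\!\int_0^RJ(x,y)[F(x)-F(y)]^2dx\,dy. \tag{20}$$

The form $\mathcal Q_L$ belongs to the operator $\mathcal L_L=L^\mu(1-W)/\sigma$. Let $\mathcal F$ consist of the $F\in L^2(0,R)$ for which $\mathcal Q(F)<\infty$ and $\int x^{-\mu}(F-F_0)^2dx<\infty$ for some constant $F_0$. By a test function we mean a smooth function of bounded support that is constant near the origin. It need not vanish at $x=1$ when $R=1$. Three facts hold.

(i) If $\mathcal Q_L(F_L)+\|F_L\|_2^2$ is bounded, a subsequence converges in $L^2$ on bounded intervals to some $F\in\mathcal F$. Along it, $f_{n_0}\to F_0$ and $\mathcal Q(F)\le\liminf\mathcal Q_L(F_L)$.

(ii) The samples $f_n=F(n/L)$ of a test function satisfy $F_L\to F$ in $L^2$ and $\mathcal Q_L(F_L)\to\mathcal Q(F)$.

(iii) Every $F\in\mathcal F$ is a limit, for $\mathcal Q+\|\cdot\|_2^2$, of test functions with the same $F_0$.

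The averaging step in the proof is the one used to homogenize symmetric nonlocal forms [10].

For (i), Eq. (18) shows that on a bounded interval $F_L$ is within $Ch^{\alpha/2}$, in $L^2$, of its averages over blocks of length about $h$. This gives compactness. Eq. (19) and the bound on $\|F_L\|_2$ keep $f_{n_0}$ bounded, and Fatou's lemma gives the weighted condition in the definition of $\mathcal F$.

On a compact set that avoids the axes and the diagonal, Eq. (15) shows that $L^{1+\mu}K_{mn}/\sigma$ is bounded and converges weakly to $J$. The reason is that $\xi_m^*\xi_n$ averages to $|\Xi|^2$ over every rectangle. Meanwhile $[F_L(x)-F_L(y)]^2$ converges in $L^1$, so this part of $\mathcal Q_L$ converges. The remainder is nonnegative, and enlarging the compact set proves (i).

For (ii) we must also bound the remainder. A nonzero term has $\min(m,n)\le CL$ and $\max(m,n)\ge cL$. By Eq. (12), its size in $\mathcal E$ is at most

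$$CL^{\alpha-\mu}|m-n|^{-1-\alpha}\min(1,|m-n|^2/L^2).$$

The regions $|m-n|<hL$, $|m-n|>L/h$ and $\min(m,n)<hL$ thus contribute $O(h^{2-\alpha}+h^\alpha+h)$ to $\mathcal Q_L$. Letting $h\to0$ proves (ii).

For (iii), first take $R=\infty$. If $\phi(x)=x^\gamma\psi(\ln x)$, then $\int x^{-\mu}\phi^2dx=\|\psi\|_2^2$. The substitution $y=rx$ and Plancherel's theorem give

$$\mathcal Q(\phi)=\int\Phi(\omega)|\hat\psi(\omega)|^2\frac{d\omega}{2\pi}. \tag{21}$$

Since $|1-r^{\gamma+i\omega}|^2=(1-r^\gamma)^2+2r^\gamma[1-\cos(\omega\ln r)]$, Eq. (3) implies $\Phi\asymp(1+|\omega|)^\alpha$. Subtract from $F$ a test function with the same $F_0$. What remains corresponds to a function $\psi(u)$ in $H^{\alpha/2}(\mathbb R)\cap L^2(e^{\mu u}du)$, which can be approximated by cutting off and mollifying. For $R=1$, split $F$ with a smooth cutoff. The part near zero is treated as above. The other part lies in $H^{\alpha/2}$ of an interval, where smooth functions are dense.

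**Relaxation of a low-order mode.–** Choose $L=(\sigma t)^{1/\mu}$. The assumption $t/N^\mu\to0$ means that $R=\infty$. Let $\varrho_L$ be the spectral measure of $\mathcal L_L$ for the function that equals $L/w_{n_0}$ on cell $n_0$ and zero elsewhere. The scalar product of this function with $F$ is $f_{n_0}$. Hence, for $\lambda>0$,

$$\frac{L\mathcal P_{n_0}}{w_{n_0}}=\int\Big(1-\frac Et\Big)^td\varrho_L(E),\qquad \Big[\int\frac{d\varrho_L(E)}{E+\lambda}\Big]^{-1}=\min_{f_{n_0}=1}\big[\mathcal Q_L(F)+\lambda\|F\|_2^2\big]. \tag{22}$$

By (i)–(iii), the minimum converges to

$$\kappa(\lambda)=\inf\{\mathcal Q(F)+\lambda\|F\|_2^2:\ F\in\mathcal F,\ F_0=1\}. \tag{23}$$

This is a problem about a scale-invariant jump process that returns to the origin, a class studied in Ref. [11]. We solve it by Szegő's method of outer functions [12]. Allowing complex $F$ does not change the infimum.

In the strip $-1/2<\mathrm{Re}\,p<\gamma$ define

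$$M(p)=\int_0^\infty[F(x)-1_{x<1}]\,x^{-p-1}dx-\frac1p .$$

On the left edge $M$ is the Mellin transform of $F$, and on the right edge it is that of $F-1$. By Eq. (21), the quantity to be minimized is

$$\int\Big[\lambda\,|M(-\tfrac12+i\omega)|^2+\Phi(\omega)\,|M(\gamma+i\omega)|^2\Big]\frac{d\omega}{2\pi}. \tag{24}$$

We use two classical facts [12]. By the Paley–Wiener theorem, $F\in L^2(dx)$ and $F-1\in L^2(x^{-\mu}dx)$ hold together exactly when $M+1/p$ lies in the Hardy space $H^2$ of the strip. By Smirnov's theorem, $H^2$ consists of the functions in the Smirnov class that are square-integrable on both edges. That class is preserved under multiplication and division by outer functions.

Let $\Omega$ be the outer function with $\Omega(0)>0$, with $|\Omega|=1$ on the left edge, and with $|\Omega|^2=\Phi/(\gamma^2+\omega^2)$ on the right edge. Seen from $p=0$, the Poisson kernel of the right edge is $1/\mu$ times the weight in Eq. (5). Thus $\Omega(0)^2=\mathcal D^{1/\mu}$.

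The map $M\mapsto\Omega M/\Omega(0)$ preserves the residue at zero. Both $\Phi$ and $\gamma^2+\omega^2$ are bounded away from zero, so a finite value of Eq. (24) implies square-integrability on the edges. The map is therefore a bijection from the competitors for $\Phi$ onto those for $\gamma^2+\omega^2$, and it divides the value by $\Omega(0)^2$. The symbol $\gamma^2+\omega^2$ belongs to the local form $\int x^{2-\mu}F'^2dx$. Consequently

$$\kappa(\lambda)=\mathcal D^{1/\mu}\inf_{F_0=1}\int_0^\infty\big(x^{2-\mu}F'^2+\lambda F^2\big)dx. \tag{25}$$

The local problem is elementary. The normalized density

$$\rho_\tau(x)=\frac{(\mu^2\tau)^{-1/\mu}}{\Gamma(1+1/\mu)}\,e^{-x^\mu/(\mu^2\tau)}$$

solves $\partial_\tau\rho=\partial_x(x^{2-\mu}\partial_x\rho)$. Its Laplace transform $S(x)=\int_0^\infty e^{-\lambda\tau}\rho_\tau(x)d\tau$ obeys the Euler–Lagrange equation $(x^{2-\mu}S')'=\lambda S$. Also $x^{2-\mu}S'\to-\lambda\int S\,dx=-1$ at the origin, so $S/S(0)$ is admissible. By convexity and the approximation used in (iii), it is the minimizer. Integration by parts gives the value $1/S(0)$.

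It follows that $1/\kappa(\lambda)=\int d\varrho/(E+\lambda)$, where $d\varrho\propto E^{1/\mu-1}dE$ is the measure with $\int e^{-\tau E}d\varrho=\mathcal D^{-1/\mu}\rho_\tau(0)$.

We now return to Eq. (22). The functions $(1+E)/(E+\lambda)$ span a dense subspace of $C[0,\infty]$. So the finite measures $d\varrho_L/(1+E)$ converge weakly to $d\varrho/(1+E)$. Moreover, $(1+E)(1-E/t)^t\,1_{E<t}$ tends uniformly to $(1+E)e^{-E}$. The range $E>t$ corresponds to negative eigenvalues of $W$, and by Eq. (16) it contributes at most $2L(1-c)^t\to0$. Hence $L\mathcal P_{n_0}/w_{n_0}\to\mathcal D^{-1/\mu}\rho_1(0)$, which is Eq. (4).

For white roughness, $s=0$, the amplitude has a closed form. Substituting $r=e^{-u}$ in Eq. (5) gives

$$\Phi=\frac{1+\chi}2\int_0^\infty\frac{\cosh u-\cos\omega u}{\sinh^2u}\,du=(1+\chi)\,\frac{\pi\omega}4\coth\frac{\pi\omega}2 .$$

The outer function is then given by

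$$\Omega(p)^2=\Big[\frac{(1+\chi)\pi}{12}\Big]^{\frac{2p+1}3}\,\frac{\Gamma(\frac{2+p}3)\,\Gamma(\frac{2-p}3)^2}{\Gamma(\frac{1-p}3)\,\Gamma(1+\frac p3)^2}\;\frac{\tan\frac{\pi p}2\,\sin\frac{\pi(1+p)}3}{\sin\frac{\pi p}3}.$$

Indeed, this expression has the required modulus on both edges, and both it and its reciprocal are analytic and polynomially bounded in the strip. Setting $p=0$, we obtain

$$\mathcal P_{n_0}\simeq\frac{4\,w_{n_0}}{\sqrt3\,\Gamma(2/3)^3}\left[\frac{4\,z_c}{3\pi(1+\chi)\,\sigma z}\right]^{1/3}. \tag{26}$$

For the same roughness, the theory with equal spacing predicts a $1/z$ decay.

**Levy relaxation after mode averaging.–** Now take $L=\sum_nw_n\simeq N$, so that $R=1$. Let $0=E_0^L\le E_1^L\le\cdots$ be the eigenvalues of $\mathcal L_L$. Then

$$N\mathcal P_{\rm av}=\mathrm{Tr}\,W^t=\sum_j(1-\sigma L^{-\mu}E_j^L)^t .$$

Divide the groups into at most $j$ intervals of length at most $2N/j$. Eq. (18) and the min–max principle give $E_j^L\ge cj^\alpha$.

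Each $E_j^L$ converges to the corresponding min–max value $E_j$ of $\mathcal Q$ on $\mathcal F$. The upper bound follows from (ii) and (iii). The lower bound follows by applying (i) to the first $j+1$ eigenfunctions and their linear combinations. The negative eigenvalues of $W$ contribute at most $N(1-c)^t\to0$. By dominated convergence,

$$N\mathcal P_{\rm av}\to Z(\tau)=\sum_{j\ge0}e^{-\tau E_j},\qquad Z(\infty)=1. \tag{27}$$

It remains to find the number $\mathcal N(E)$ of the $E_j$ below a large $E$. The form with kernel $|x-y|^{-1-\alpha}$ on the line has the symbol $A_\alpha|k|^\alpha$. Blumenthal and Getoor [13] showed that its restriction to functions supported in an interval of length $h$ has $\simeq(h/\pi)(E/A_\alpha)^{1/\alpha}$ eigenvalues below $E$.

For $F$ supported in a short interval around an interior point $x$, the form $\mathcal Q(F)$ is $c_0x^{\alpha-\mu}$ times this one. There is a relative error that vanishes with the length of the interval, and an additive error $O(\|F\|_2^2)$. The latter does not affect the leading count.

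For a lower bound on $\mathcal N$, use disjoint closed intervals that nearly fill $(0,1)$. The cross terms between them are $O(\|F\|_2^2)$.

For an upper bound, use smooth functions $\vartheta_i$ with short, slightly overlapping supports. Take them constant near the origin, with $\sum\vartheta_i^2=1$. The standard localization identity reads

$$\sum_i\mathcal Q(\vartheta_iF)-\mathcal Q(F)=\frac12\iint J\sum_i[\vartheta_i(x)-\vartheta_i(y)]^2F(x)F(y)\,dx\,dy .$$

The kernel on the right has bounded row integrals, so that side is $O(\|F\|_2^2)$. The map $F\mapsto(\vartheta_iF)_i$ is an isometry, so $\mathcal N(E)$ is at most the sum of the local counts at $E+C$. The two end intervals, of length $h$, contribute $O(1+hE^{1/\alpha})$ by the continuum form of Eq. (18).

Let $E\to\infty$ and then refine the intervals. The two bounds meet, and

$$\mathcal N(E)\simeq\int_0^1\frac{dx}\pi\Big(\frac{E\,x^{\mu-\alpha}}{c_0A_\alpha}\Big)^{1/\alpha}=\frac{\alpha}{\pi\mu}\Big(\frac E{c_0A_\alpha}\Big)^{1/\alpha}. \tag{28}$$

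Inserting this into $Z(\tau)=\tau\int_0^\infty e^{-\tau E}\mathcal N(E)\,dE$ gives Eq. (6).

Eq. (28) also explains why the two laws differ. The average is dominated by launches with $n$ of order $N$, which for small $\tau$ see an almost constant spacing. A low-order launch must cross a spectrum whose spacing keeps growing, and needs about $n^\mu/\sigma$ segments to reach group $n$.

**Summary.–** In a paraxial ring-core MMF with roughness spectrum $q^{-s}$, a low-order mode relaxes as $z^{-1/(3+s)}$. The mode average follows a Levy law, and the ergodic limit is reached at $z\sim z_cN^{3+s}/\sigma$. Both amplitudes are exact at any fixed disorder strength. For $s<0$, coupling between counter-rotating modes fixes the Levy index at one, so the smaller indices proposed in Ref. [3] require a single handedness. The results are asymptotic statements for the lossless, segmented model of Eq. (1). They do not cover the endpoints $s=\pm1$, segments that span whole revivals, or corrections to the quadratic dispersion.
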